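\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hh}{{\rm H}}

\begin{document}

\title{Low scale supergravity inflation with $Z_4$ R-symmetry\\
and the observed spectral index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that one chiral superfield with an exact discrete R-symmetry can give
the measured amplitude, tilt and running of the scalar spectrum at any scale of
inflation from $10^{12}$ GeV down to $10^3$ GeV, at weak coupling. One
Planck-suppressed term in the K\"ahler potential makes a component of the
inflaton heavy and bends the trajectory. The slow-roll solution is obtained in
closed form, and it admits any red tilt together with zero or positive running.
We also show that the earlier R-symmetric models, if weakly coupled and on their
usual trajectory, cannot reach $n_s\geq0.96$ below $10^8$ GeV.
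\end{abstract}

\section{Introduction}\label{intro}

Germ\'an, de la Macorra and Mondrag\'on \cite{gmm} have given a model of new
inflation which needs only one chiral superfield. It builds on
\cite{kmy,iy,grs}. An R-symmetry fixes the form of the superpotential, and
inflation is ended by an operator suppressed by a mass below the Planck scale.
The attraction of the model is that the scale of inflation can be $10^{10}$ GeV
or even $10^3$ GeV. Its examples, however, have spectral index $n_s=0.90$.
Planck has since measured $n_s=0.9649\pm0.0042$ \cite{planck}. Adding ACT and
DESI data gives $n_s=0.974\pm0.003$, and a running
$\alpha_s=0.0062\pm0.0052$ \cite{act} (see also \cite{cheslog}). Later versions
of the model raise $n_s$ either by moving to scales above $10^{12}$ GeV
\cite{hiy} or by breaking the R-symmetry explicitly \cite{taka}.

Here we recover the low scales while keeping the single superfield and an exact
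R-symmetry. We retain the quintic superpotential of the earlier work, but let
the K\"ahler potential respect only a $Z_4$ subgroup of its symmetry. The two
real components of the inflaton then have different masses, and a phase which
could previously be rotated away becomes physical. This phase controls the tilt.

The shape of the spectrum turns out to depend on the scale of inflation only
through the number of e-folds. We show, at leading order in slow roll, that
every $n_s<1$ and every $\alpha_s\geq0$ can be obtained for any number of
e-folds. At $10^3$ GeV, for example, one can have
$(n_s,\alpha_s)=(0.974,0)$ or $(0.973,0.007)$. This is five orders of magnitude
below the bound which we derive for the earlier models in Section~\ref{compa}.

\section{A Model with $Z_4$ R-symmetry}\label{model}

We set $M=2.435\times10^{18}$ GeV equal to one and take
\be
W=\Delta^2\phi\left(1+\frac{i\,e^{-i\delta}}{5}\frac{\phi^4}{v^4}\right),
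\label{sp}
\ee
\be
K=\phi\phi^*-\frac{\nu}{6}\left(\phi^2+\phi^{*2}\right)
  +\frac{\mu}{4}(\phi\phi^*)^2+\dots
\label{kp}
\ee
Here $\Delta$ is the scale of inflation and $v\ll1$. The coefficients $\mu$ and
$\nu$ are of order one. A rotation of $\phi$ has been used to make $\nu$ real
and positive, so the phase $\delta$ cannot be removed. The theory is invariant
under the $Z_4$ R-symmetry $\phi\to-\phi$, $W\to-W$, which forbids a constant in
$W$ and makes the origin a stationary point. For $\nu=0$ the symmetry is
enlarged to $Z_8$, and we are back to the case $p=4$ of \cite{gmm}.

Two assumptions are contained in these expressions. First, as in \cite{gmm}, the
higher terms of $K$ are suppressed by the Planck mass and not by $v$. Second,
$W$ keeps the $Z_8$ form and has no large $\phi^3$ term, a choice preserved by
the non-renormalisation theorem. A term of order $\Delta^2\phi^3$ in $W$, or
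$\phi^3\phi^*+{\rm h.c.}$ in $K$, would only redefine $\nu$ and $\delta$.

The supergravity potential is
$V=e^K\left(|W_\phi+K_\phi W|^2/K_{\phi\phi^*}-3|W|^2\right)$. For
$|\phi|\lesssim v$ it reads
\be
\frac{V}{\Delta^4}=\left|1+i\,e^{-i\delta}\frac{\phi^4}{v^4}\right|^2
-\mu|\phi|^2-\nu\,{\rm Re}\,\phi^2
+{\cal O}\!\left(|\phi|^4,\frac{|\phi|^6}{v^4}\right).
\label{pot}
\ee
The omitted terms are smaller than $|\phi|^4/v^4$ by factors $v^4$ and
$|\phi|^2$. Let us write $\sqrt2\,\phi=x+iy=re^{i\theta}$ and define
\be
a=\nu+\mu,\qquad h=\nu-\mu,\qquad g=\frac{2}{v^4}.
\ee
For $r\ll v$ the fields $x$ and $y$ are canonical, with potential
\begin{align}
\frac{V}{\Delta^4}&=1-\frac a2x^2+\frac h2y^2-\frac g4r^4\sin(4\theta-\delta)
\nonumber\\
&=1-\frac a2x^2+\frac h2y^2+\frac g4\sin\delta\,(x^4-6x^2y^2+y^4)
-g\cos\delta\,(x^3y-xy^3).
\label{quartic}
\end{align}
Slow roll requires $0<a\ll1$, which replaces the condition $|\mu|\ll1$ of
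\cite{gmm}. The other combination keeps its natural size, $h\gtrsim1$. We shall
work in the range
\be
\varepsilon\equiv\frac ah\leq\frac1{20},\qquad
0\leq s\equiv\frac{\tan\delta}{\sqrt{12\varepsilon}}<1,\qquad
0\leq\delta<\frac\pi2 .
\label{range}
\ee

The mechanism can be read from Eq.(\ref{quartic}). Along the light direction $x$
the quartic term is positive and flattens the hill. The term $x^3y$ displaces
the heavy field by $y\propto x^3$, and this produces a negative $x^6$ term which
ends inflation. Both effects come from the same coupling $g$. They therefore
become important at the same field value, whatever the value of $\Delta$.

\section{Analytical Solutions}\label{ana}

We now solve the model as an expansion in $a$ and $\varepsilon$. As in
\cite{gmm}, the field is assumed to start at the symmetric point $\phi=0$. The
Hubble parameter $H=\Delta^2/\sqrt3$ is constant to high accuracy, since
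$(V'/V)^2$ is of order $\Delta^4/A_s$ or less at horizon exit, where
$A_s=2.1\times10^{-9}$ is the scalar amplitude. A dot denotes a derivative with
respect to the number of e-folds $t$. The subscript $\hh$ refers to horizon exit
of the pivot scale $k=0.05\ {\rm Mpc}^{-1}$.

1) {\bf The inflationary trajectory.} We rescale the fields as
\be
x=x_0X,\qquad y=x_0\sqrt{\varepsilon/3}\;Y,\qquad
x_0^2=\frac{\sqrt{ah/3}}{g\cos\delta}.
\label{scale}
\ee
The equations of motion for Eq.(\ref{quartic}) become
\begin{align}
\tfrac13\ddot X+\dot X&=a\left[X-2sX^3+X^2Y
 +\varepsilon\left(2sXY^2-\tfrac19Y^3\right)\right],\label{eqX}\\
\tfrac13\ddot Y+\dot Y&=h\left[-Y+X^3+\varepsilon\left(6sX^2Y-XY^2\right)
 -\tfrac23\varepsilon^2sY^3\right].\label{eqY}
\end{align}
Neither $\Delta$ nor $v$ appears. The field $Y$ relaxes in about one e-fold,
while $X$ changes over $1/a$ e-folds. The solution leaving the origin is thus an
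attractor, unique up to $\phi\to-\phi$. Define
\be
u=X^2,\qquad Q=1-2su+u^2,\qquad E=\frac{d(XQ)}{dX}=1-6su+5u^2 .
\ee
At leading order Eq.(\ref{eqY}) gives $Y=X^3$, and Eq.(\ref{eqX}) gives
\be
\dot X=aXQ,\qquad\hbox{that is,}\qquad \dot u=2auQ .
\label{flow}
\ee
This is slow roll in the potential
$V/\Delta^4=1-ax_0^2(X^2/2-sX^4/2+X^6/6)$, for which $\eta=V''/V=-aE$. Since
$s<1$, $Q$ is always positive.

To obtain the next order we insert $\dot Y=3aX^3Q$ and $\ddot X=a^2XQE$ on the
left of Eqs.(\ref{eqX}) and (\ref{eqY}). The result is
\begin{align}
Y&=X^3\left[1+\varepsilon(6su-u^2-3Q)+\dots\right],\nonumber\\
\dot X&=aX\left[Q-\tfrac a3QE
+\varepsilon u^2\left(8su-\tfrac{10}9u^2-3Q\right)+\dots\right].
\label{next}
\end{align}
In all the examples of Section~\ref{numerical} the correction to $\dot X$ at
horizon exit is below one per cent.

2) {\bf The end of inflation.} Slow roll fails when $aE\approx1$, at
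$u_e\sim(5a)^{-1/2}$. The expansion (\ref{next}) fails at about the same place.
We must therefore check without it that the field is not caught in a false
vacuum.

Friction keeps the field in the region $V\leq\Delta^4$. Suppose that
Eq.(\ref{quartic}) has a stationary point there with $r\neq0$. It satisfies
\be
a\cos\theta=gr^2\sin(\delta-3\theta),\qquad
h\sin\theta=gr^2\cos(\delta-3\theta).
\label{stat}
\ee
The condition $\partial V/\partial r=0$ gives
$V/\Delta^4-1=(hy^2-ax^2)/4$, so $\tan^2\theta\leq\varepsilon$. Using
$\phi\to-\phi$ we may take $|\theta|\leq0.22$. Eq.(\ref{range}) gives
$\delta<0.66$, and hence $|\delta-3\theta|<\pi/2$. The second of
Eqs.(\ref{stat}) now requires $\theta>0$, and the first requires
$3\theta<\delta$. Their ratio gives
\be
\varepsilon=\tan\theta\,\tan(\delta-3\theta)
\leq\frac13\tan3\theta\,\tan(\delta-3\theta)
\leq\frac13\tan^2\frac\delta2\leq\frac{\tan^2\delta}{12}=s^2\varepsilon .
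\ee
The first and last inequalities follow from the convexity of the tangent. The
middle one follows from
$\tan A\tan B=1-2\cos(A+B)/[\cos(A-B)+\cos(A+B)]$, which at fixed $A+B<\pi/2$ is
largest for $A=B$. Since $s<1$ we have a contradiction.

The field therefore runs on to $r\gg v^2\sqrt h$, where the mass terms are
negligible and Eq.(\ref{quartic}) is still valid. From there on
$V\approx|W_\phi|^2$, whose only stationary points away from the origin are the
vacua $\phi^4=ie^{i\delta}v^4$.

3) {\bf Number of e-folds.} Integrating Eq.(\ref{flow}) we have
\be
N_\hh=\frac{F(u_\hh,s)}{a},
\label{ene}
\ee
\be
F(u,s)\equiv\int_u^\infty\frac{du'}{2u'Q(u')}
=\frac14\ln\frac{Q}{u^2}+\frac{s}{2\sqrt{1-s^2}}
\left(\frac\pi2+\arctan\frac{s-u}{\sqrt{1-s^2}}\right).
\label{F}
\ee
The range $u>u_e$ contributes ${\cal O}(1)$ to $N_\hh$. The corrections in
Eq.(\ref{next}), integrated up to $u_e$, contribute ${\cal O}(\ln(1/a))$. Thus
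$N_\hh$, which is of order $1/a$, can differ from the true number of e-folds by
a few units. Such an offset changes the values of the parameters but not our
conclusion, which will hold for every $N_\hh$.

4) {\bf Scalar density perturbations.} The transverse fluctuation has squared
mass $3hH^2>9H^2/4$, and it decays as $e^{-3t/2}$ outside the horizon. It
affects the curvature spectrum only at second order in the turning rate of the
trajectory \cite{turn}. Since $dy/dx=\sqrt{3\varepsilon}\,u$, this rate is
$2a\sqrt{3\varepsilon}\,uQ$, which is below $10^{-2}$ at horizon exit in our
examples. We can then use the single field expression
$A_s=H^2/(4\pi^2\dot x^2)$. With Eqs.(\ref{scale}) and (\ref{flow}) it gives
\be
\left(\frac\Delta v\right)^4
=\frac{2\sqrt3\,\pi^2A_s}{\cos\delta}\;a^{5/2}h^{1/2}\,u_\hh Q_\hh^2 .
\label{amp}
\ee
The amplitude fixes the ratio $v/\Delta$ and leaves $\Delta$ free.

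5) {\bf Spectral index and running.} From $n_s-1=2\eta$ and
$\alpha_s=2\dot\eta$ we obtain
\be
n_s=1-2aE_\hh,\qquad \alpha_s=8a^2u_\hh Q_\hh\,(3s-5u_\hh).
\label{si}
\ee
The running is positive for $u_\hh<3s/5$ and negative for $u_\hh>3s/5$.

We now show that {\em for every $N_\hh>0$, $n_s<1$ and $\alpha_s\geq0$,
Eqs.(\ref{ene}) and (\ref{si}) have a solution with $a>0$ and $0<s<1$.}
Eliminating $a$, the equations to be solved for $u$ and $s$ are
\be
FE=\tau\equiv\tfrac12(1-n_s)N_\hh,\qquad
8F^2uQ\,(3s-5u)=\alpha_sN_\hh^2 .
\label{two}
\ee

Consider first the line $u=3s/5$. On it $FE$ equals
\be
\tau_0(s)=\left(1-\tfrac95s^2\right)F(3s/5,s).
\ee
This function is continuous on $0<s<1$. It tends to $+\infty$ as $s\to0$,
through the logarithm in Eq.(\ref{F}), and it is not positive for
$s\geq\sqrt5/3$. The equation $\tau_0(s)=\tau$ therefore has a largest root
$s_0$, and $\tau_0(s)\leq\tau$ for $s_0\leq s<1$.

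Next fix $s$ in this interval and let $u$ run over $0<u\leq3s/5$. Both $F$ and
$E$ decrease strictly and $F$ is positive, so $FE$ decreases strictly for as
long as it is positive. It starts from $+\infty$ and ends at
$\tau_0(s)\leq\tau$. The first of Eqs.(\ref{two}) thus has exactly one solution
$u(s)$ in this range. By strict monotonicity $u(s)$ is continuous.

Finally we follow the left side of the second equation along $u(s)$. It vanishes
at $s=s_0$, where $u=3s_0/5$. As $s\to1$ we have $F\geq F(3/5,s)\to\infty$. Then
$E=\tau/F\to0$, which forces $u\to1/5$, the only root of $1-6u+5u^2$ below
$3/5$. Hence $uQ(3s-5u)\to32/125$, and the left side diverges. By continuity it
takes every non-negative value, which proves the statement.

The parameters of the model follow directly. We have $a=F/N_\hh$, and any $h$ of
order one with $h\geq\max(1,20a)$ may be chosen. Then
\be
\mu=\frac{a-h}2,\qquad \nu=\frac{a+h}2,\qquad \tan\delta=s\sqrt{12a/h},
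\label{param}
\ee
and $v$ is given by Eq.(\ref{amp}). The solution is reliable when $a\ll1$. This
is the case for the observed spectrum, as Table~\ref{tab} shows.

6) {\bf Reheat temperature.} In the vacuum the inflaton has mass
$m_\phi=|W_{\phi\phi}|=4\Delta^2/v$. An R-invariant term $c\,\phi^4/v^4$ in the
normalised kinetic function of a gauge boson gives the width
$\Gamma=|c|^2m_\phi^3/(8\pi v^2)$, without changing the tree level potential. We
take $|c|=1$, which reproduces the estimate used in \cite{gmm}. Then
\be
T_{rh}\approx\left(\frac{30}{\pi^2g_*}\right)^{1/4}\rho_{rh}^{1/4},\qquad
\rho_{rh}=\min\left(\Delta^4,3\Gamma^2\right),\qquad
\Gamma=\frac{8\Delta}{\pi}\left(\frac\Delta v\right)^5 .
\label{trh}
\ee
For $\Delta\lesssim10^5$ GeV the decay takes less than a Hubble time.
Eq.(\ref{trh}) is only an estimate, because it ignores thermal effects and the
fragmentation of the inflaton expected at low scales \cite{mny}. It enters the
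spectrum only through $N_\hh$.

7) {\bf Quantum effects.} At horizon exit the fluctuation $H/2\pi$ is a fraction
$aQ_\hh\sqrt{A_s}\sim10^{-6}$ of $x_\hh$, so the motion is classical.
Eq.(\ref{amp}) gives $v/\Delta$ of several hundred, and hence
$m_\phi\ll\Delta\ll v$. The Yukawa coupling in the vacuum is
$|W_{\phi\phi\phi}|=12\Delta^2/v^2<10^{-4}$. The one-loop potential from the
self-coupling is $|W_{\phi\phi\phi}W_\phi|^2/32\pi^2$ times a logarithm. It is
smaller than the quartic term of Eq.(\ref{quartic}) by a factor of order
$(\Delta/v)^4\sim10^{-11}$. Power divergences renormalise $K$, whose
coefficients we treat as inputs.

\section{Numerical Results}\label{numerical}

For matter domination before reheating and $g_*=106.75$, the standard matching
condition \cite{planck} at our pivot scale is
\be
N_\hh\approx61.1+\ln\Delta+\frac1{12}\ln\frac{\rho_{rh}}{\Delta^4}.
\label{efolds}
\ee
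Table~\ref{tab} lists solutions of Eqs.(\ref{ene})--(\ref{si}) which satisfy
Eq.(\ref{efolds}) to the nearest e-fold. The entries are direct evaluations of
these formulas, and no numerical integration is involved. In the second row, for
instance, $s=3/4$ and $u_\hh=1/4$ give $Q=11/16$, $E=3/16$ and $F=1.857$. With
$N_\hh=26$ we find $a=0.0714$, $n_s=0.973$ and $\alpha_s=0.0070$.

\begin{table}[ht]
\centering
\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$\Delta$ (GeV)&$N_\hh$&$s$&$u_\hh$&$a$&$\delta$&$v/\Delta$&$n_s$&$\alpha_s$&
$T_{rh}$ (GeV)\\
\hline
$10^3$   &26&0.625&0.375&0.044&0.31&610&0.974&0    &$4\times10^2$\\
$10^3$   &26&0.750&0.250&0.071&0.46&480&0.973&0.007&$4\times10^2$\\
$10^6$   &32&0.590&0.354&0.035&0.26&700&0.974&0    &$1\times10^5$\\
$10^{10}$&40&0.540&0.324&0.027&0.21&810&0.974&0    &$7\times10^6$\\
$10^{12}$&43&0.520&0.312&0.025&0.20&850&0.974&0    &$6\times10^7$\\
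\hline
\end{tabular}
\caption{Leading order solutions of the model of Eqs.(\ref{sp}) and (\ref{kp})
for $h=2$, that is, $\mu\approx-1$ and $\nu\approx1$. The phase $\delta$ is in
radians.}
\label{tab}
\end{table}

The dimensionless parameters change little while $\Delta$ changes by nine orders
of magnitude. A shift of three e-folds in $N_\hh$ is compensated by a change of
about $0.02$ in $s$. Two adjustments are required. The sum $\mu+\nu$ must cancel
to a few per cent, which is the usual $\eta$-problem. At fixed $a$, the phase
must also be chosen to a few per cent to place $n_s$ within its present error.

\section{Comparison with related work}\label{compa}

The models of \cite{gmm,kmy,iy,hiy} have $\nu=0$ and, in our notation,
\be
W=\Delta^2\phi\left(1-\frac1{p+1}\frac{\phi^p}{v^p}\right),\qquad
\frac V{\Delta^4}\approx1-\mu|\phi|^2-2\,{\rm Re}\,\frac{\phi^p}{v^p},
\label{old}
\ee
with $p\geq3$. In \cite{gmm} $v^p=\Delta^q/\kappa$. It was seen there that $n_s$
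has a maximum as a function of $\mu$. Nolde \cite{nolde} found numerically that
a non-zero initial phase lowers $n_s$ further, and a qualitative argument
appears in \cite{hiy}. Let us derive this in the slow-roll approximation and
turn it into a bound on $\Delta$.

Put $\ell=p-2$, $\omega=p|\phi|^\ell/v^p$ and $\psi=p\arg\phi$. By symmetry we
may take $0\leq\psi<\pi$. The equation of motion is
$\dot\phi=\mu\phi+p(\phi^*)^{p-1}/v^p$. The mass term is removed by writing
$\phi=e^{\mu t}\tilde\phi$ and $dT=e^{\ell\mu t}dt$, with $t=T=0$ at horizon
exit. For the rescaled field
\be
\frac{d\tilde\omega^{-1}}{dT}=-\ell\cos\psi,\qquad
\frac{d\psi}{dT}=-p\,\tilde\omega\sin\psi .
\label{oldflow}
\ee
By scaling, the time at which the field escapes has the form
\be
T_*=\frac{\gamma(\psi)}{\ell\omega}=\frac{N_\hh}{B(\xi)},\qquad
B(\xi)=\frac{\xi}{e^\xi-1},\qquad \xi=\ell\mu N_\hh .
\label{Tstar}
\ee
Since $\cos\psi$ grows along the trajectory, integration of the first of
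Eqs.(\ref{oldflow}) gives $\cos\psi\leq1/\gamma\leq1$.

The vector $-\nabla N_\hh$ is parallel to $-\nabla T_*$. Its direction is
$\arg\phi-\chi$, where $\tan\chi=p\gamma'/(\ell\gamma)$. The remaining time
$T_*$ decreases at unit rate, which means
\be
\gamma\,(\cos\psi+\tan\chi\,\sin\psi)=1 .
\ee
The bounds on $\gamma$ then give $0\leq\chi\leq\psi/2$. Consequently
$\cos\chi=\gamma\cos(\psi-\chi)\leq\gamma\cos(\psi-2\chi)\cos\chi$, so that
$\gamma\cos(\psi-2\chi)\geq1$.

When $(V'/V)^2$ is negligible, $(n_s-1)/2$ is the second derivative of
$V/\Delta^4$ in the direction of $\nabla N_\hh$ \cite{ss}. Here this gives
$(1-n_s)/2=\mu+(p-1)\,\omega\cos(\psi-2\chi)$. Using Eq.(\ref{Tstar}) we find
\be
\tau=\tfrac12(1-n_s)N_\hh\;\geq\;\frac{\xi+(p-1)B(\xi)}{p-2},
\label{tilt}
\ee
with equality on the usual trajectory $\psi=0$. The right side is convex in
$\xi$ and decreases with $p$. For $p=3,4,5,6,7$ its minima are $2$, $1.37$,
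$1.07$, $0.89$ and $0.77$, attained near $\xi=0$, $1.0$, $1.6$, $2.0$ and $2.4$.
The electroweak scale model of \cite{gmm} has $p=5$. With $N_\hh=26$ it is
limited to $n_s<0.92$ for every $\mu$ and every initial phase.

A larger $p$ raises $n_s$, but at low scales it leads to strong coupling. Take
$\psi=0$, and suppose that $N_\hh\leq\bar N$ and $\tau\leq\bar\tau<1$. Since
$B(\xi)\geq1-\xi/2$, Eq.(\ref{tilt}) requires $0<\xi\leq\ell\bar\tau$. At
horizon exit it follows that
\be
\omega\geq\frac{\bar\tau}{\bar N}e^{-\ell\bar\tau},\qquad
\mu+\omega\geq\frac1{\ell\bar N},\qquad
|\phi|=\frac{\Delta^2}{2\pi\sqrt{6A_s}\,(\mu+\omega)}
\leq\frac{\ell\bar N\Delta^2}{2\pi\sqrt{6A_s}} .
\ee
These bound $v^p=p|\phi|^\ell/\omega$ from above. On the other hand, weak
coupling in the vacuum requires
$|W_{\phi\phi\phi}|=p(p-1)\Delta^2/v^2\leq4\pi$. This implies
$v^p\geq\Delta^p\,[p(p-1)/4\pi]\,(\ell^2/4\pi)^{\ell/2}$. The two bounds are
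compatible only if
\be
\Delta^{\ell-2}\geq\frac{(p-1)\bar\tau}{4\pi\bar N}\,b^\ell,\qquad
b=\frac{\sqrt{6\pi A_s}\;e^{-\bar\tau}}{\bar N}.
\label{floor}
\ee

Assume now that $\Delta\leq10^8$ GeV and $n_s\geq0.96$. Eq.(\ref{efolds}) gives
$N_\hh<37.3$, so with some margin we may take $\bar N=40$ and $\bar\tau=0.8$.
Eq.(\ref{tilt}) then requires $p\geq7$. For all such $p$, Eq.(\ref{floor}) gives
$\Delta\geq b\,(0.0095\,b^2)^{1/3}$ with $b=2.2\times10^{-6}$. This is about
$2\times10^8$ GeV, contrary to the assumption. In the same way, for
$\Delta\leq10^9$ GeV and $n_s\geq0.965$ we may take $\bar N=42$ and
$\bar\tau=0.735$. Then $p\geq8$ and $\Delta>2\times10^9$ GeV, again a
contradiction. Thus {\em on their usual trajectory the weakly coupled models
(\ref{old}) need $\Delta>10^8$ GeV if $n_s\geq0.96$, and $\Delta>10^9$ GeV if
$n_s\geq0.965$}, whatever $p$, $q$, $\kappa$ and $\mu$ may be. Their running on
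this trajectory, $-2(p-1)\dot\omega$, is always negative.

Harigaya, Ibe and Yanagida \cite{hiy} required the models (\ref{old}) to be
unitary up to the Planck scale, with the inflaton as the only source of
R-breaking. They obtained a gravitino mass $m_{3/2}\gtrsim100$ TeV. This bound
does not extend to $\nu\neq0$. In the last row of Table~\ref{tab} the quintic
coupling is $\Delta^2/v^4\approx11$. With a Planck scale cutoff it corrects the
kinetic term by only about $4!\,(11)^2/(16\pi^2)^3\sim10^{-3}$. Yet
$m_{3/2}=\frac45\Delta^2v\approx10^2$ GeV.

Takahashi \cite{taka} raised $n_s$ for $p=4$ by adding a constant to $W$. This
breaks the R-symmetry explicitly and introduces a further small parameter,
$10^{-20}$ to $10^{-19}$ in his examples, which has to be matched to the
inflationary slope (see also \cite{dine}). Low scale models built from axions
\cite{alp} or from polynomials with an inflection point \cite{dx} also fit the
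tilt, outside the R-symmetric framework. A running of magnitude $10^{-3}$ or
more has been regarded as generic at such scales \cite{mny}, whereas here it can
vanish.

The ingredients we use have separate histories. A holomorphic quadratic term in
$K$ is familiar from chaotic inflation in supergravity \cite{kyy}. An inflaton
potential generated by displacing a heavy field is the idea of mutated hybrid
inflation \cite{mutated}. In the present model the heavy field is the second
component of the inflaton itself, and holomorphy ties its coupling to the
quartic term.

One difficulty is shared with \cite{gmm}. The vacuum energy $-3m_{3/2}^2$ must
be cancelled by a supersymmetry breaking sector, which we have not modelled. If
the inflaton alone breaks the R-symmetry, the scale of that sector is
$(\sqrt3\,m_{3/2})^{1/2}\approx30\,\Delta^{3/2}$. This exceeds $10^5$ GeV only
for $\Delta\gtrsim3\times10^8$ GeV. At lower $\Delta$, realistic superpartner
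masses call for further structure, and our results assume that it does not
disturb the inflaton.

\section{Conclusions}\label{con}

We have shown that inflation with one chiral superfield and an exact R-symmetry
can reproduce the observed scalar spectrum at scales down to $10^3$ GeV. The
only change to the earlier quintic model is a quadratic term in the K\"ahler
potential, with a coefficient of order one. At leading order in slow roll the
observables are elementary functions of the parameters. They cover every red
tilt and every non-negative running for any number of e-folds. The theory is
weakly coupled, and there is no false vacuum on the way to the minimum. Without
the new term, weak coupling and $n_s\geq0.96$ keep the usual solution above
$10^8$ GeV. The origin of the scale $v$, and a supersymmetry breaking sector
suited to the lowest values of $\Delta$, remain to be supplied.

\end{document}
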